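\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C_\infty}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathfrak X}
\newcommand{\fj}{\mathfrak j}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fsf}{\mathfrak{sf}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\res}{res}

\title[A short proof of the residue theorem for special functions]{A short proof of the Gazda--Maurischat residue theorem for special functions of Anderson modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gazda and Maurischat proved that the special functions of any Anderson $A$-module continue meromorphically, and that the residue at the characteristic point is an isomorphism from $\Omega^1_{A/\F}\otimes_A\fsf(E)$ onto the period lattice $\Lambda$. We give a short proof that uses nothing about Anderson modules beyond the existence of the exponential. The point is that the diagonal ideal $I\subset A\otimes A$ is invertible. This gives $\fsf(E)=\exp(I^{-1}\Lambda)$, and the residue becomes the multiplication of $I$ by $I^{-1}$. The proof also identifies the filtration by pole order, which answers a question of Gazda and Maurischat.
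\end{abstract}

\maketitle

\section{The theorem}

Let $C$ be a smooth, projective, geometrically irreducible curve over $\F=\F_q$, and let $A$ be the ring of functions regular away from a closed point $\infty$. Let $\C$ be the completed algebraic closure of the local field at $\infty$, and $\ell:A\to\C$ the inclusion. Unlabelled tensor products are over $\F$. Put
\[
\Omega=\Omega^1_{A/\F},\qquad R=A\otimes\C,\qquad \X=(\operatorname{Spec}R)^{\rm rig},\qquad \T=A\hat\otimes\C .
\]
We write $a$ for the function $a\otimes1$ and $\ell(a)$ for the constant $1\otimes\ell(a)$. The elements of $\T$ are the series in an $\F$-basis of $A$ whose coefficients in $\C$ tend to $0$. The twist $\tau:f\mapsto f^{(1)}$ fixes $A$ and raises constants to the $q$th power.

For $n\ge0$, let $\fj_n\subset R$ be the maximal ideal generated by all $a-\ell(a)^{q^n}$, viewed also as a point of $\X$. Put $\fj=\fj_0$ and $J=\sum_{n\ge0}\fj_n$, a divisor on $\X$. Let $\cJ$ be the ring of meromorphic functions on $\X$ that are holomorphic outside the points $\fj_n$.

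Let $E$ be an Anderson $A$-module of dimension $d$ over $\C$. In coordinates $E\cong\mathbb G_a^d$, it is an $\F$-algebra homomorphism
\[
A\to\operatorname{Mat}_d(\C\{\tau\}),\qquad a\mapsto\varphi_a=\partial_a+(\text{higher terms in }\tau),
\]
such that every $\partial_a-\ell(a)$ is nilpotent. The matrices $\partial_a$ make $V=\operatorname{Lie}_E(\C)=\C^d$ an $A$-module. A change of coordinates $M=\sum M_i\tau^i\in\operatorname{GL}_d(\C\{\tau\})$ acts on $E$-valued functions by $F\mapsto\sum M_iF^{(i)}$, and on $V$ by $M_0$.

We use one result about Anderson modules, the existence of the exponential (\cite[\S2]{An}, \cite[\S8.6]{BH}). It is a series $\exp=\sum_{n\geq 0} e_n\tau^n$ with $e_n\in\operatorname{Mat}_d(\C)$ such that
\begin{equation}\label{eq:exp}
e_0=1,\qquad |e_n|\,c^{q^n}\to0\ \text{ for all }c>0,\qquad \exp\circ\,\partial_a=\varphi_a\circ\exp\ \text{ for all }a\in A.
\end{equation}
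The \emph{period lattice} and the module of \emph{special functions} are
\[
\Lambda=\{v\in V:\exp v=0\},\qquad \fsf(E)=\{\omega\in\T^d:\ \varphi_a\omega=a\omega\text{ for all }a\in A\}.
\]
For $\eta\in\Omega$ and a vector $F$ of $d$ meromorphic functions, let $\res(\eta\otimes F)\in V$ be the residue of $F\eta$ at $\fj$, taken entry by entry.

\begin{theorem}[Gazda--Maurischat]
Let $E$ be any Anderson $A$-module, not necessarily abelian or uniformizable.
\begin{enumerate}
\item[(a)] The map $\res:\Omega\otimes_A\cJ^d\to V$ is independent of the choice of coordinates.
\item[(b)] Every special function extends uniquely to an element of $\cJ^d$. The extension satisfies $\varphi_a\omega=a\omega$ for all $a$, and its poles are bounded by $d\cdot J$.
\item[(c)] The residue induces an isomorphism of $A$-modules $\Omega\otimes_A\fsf(E)\xrightarrow{\sim}\Lambda$.
\end{enumerate}
\end{theorem}

This is \cite[Theorems 1.4 and 1.5]{GM24}, in the numbering of the arXiv version. The module $\mathcal E(\cJ)(\X)$ of that paper is by definition a copy of $\cJ^d$ for each choice of coordinates, the copies being identified by the matrices $M$.

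\section{Earlier work, and what is new}

For $A=\F[t]$, periods were recovered as residues by Pellarin \cite[\S4.2]{Pe} for Drinfeld modules and by Maurischat \cite{Ma} in general, following Anderson \cite{An}. Green and Papanikolas \cite{GP} treated rank one Drinfeld modules over elliptic curves. Parts of the picture also appear in the work of Hartl and Juschka \cite{HJ}.

The proof of the general theorem in \cite{GM24} is written with sheaves on a ``costable'' site and has three steps.
\begin{enumerate}
\item It imports from \cite[Theorem 3.11]{GM21} an isomorphism $\delta_u:\mathfrak d_{A/\F[u]}\otimes_A\Lambda\to\fsf(E)$ for each separating element $u\in A$. This rests on a study of the different $\mathfrak d_{A/\F[u]}$.
\item The formula for $\delta_u$ allows poles along whole fibres of $u$. The unwanted poles are excluded by an argument with conjugate embeddings, intersecting over all $u$ \cite[Lemma 2.4, Proposition 3.8]{GM24}.
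\item The residue is computed on generators of the different.
\end{enumerate}

Ferraro \cite{Fe} obtained an isomorphism $\fsf(E)\cong\operatorname{Hom}_A(\Omega,\Lambda)$ from Pontryagin duality, residue duality at $\infty$, and an action of the local field on $V$. That argument is an alternative to step (1), and does not treat the continuation or the residue at $\fj$. Gazda \cite{Ga} extends the theory to generating functions over Banach algebras, again working with the different. Hu, Yau and Yu \cite{HYY} construct the period differentials of rank one Drinfeld modules from Cauchy and Szeg\H o kernels and the shtuka realization.

\subsection*{What is new}
The proof below replaces all three steps by direct consequences of one identity, $II^{-1}=A\otimes A$, for the ideal $I$ of the diagonal. Step (1) becomes Lemma~\ref{lem:all}, which is proved in full. Step (2) becomes the congruence \eqref{eq:cong}. Step (3) becomes a Taylor expansion. No different, duality theorem, motive or costable site is needed, and the proof quotes no result of \cite{GM21} or \cite{GM24}. It also gives the inverse of the residue explicitly, in \eqref{eq:S}, and it answers the question on pole orders left open in \cite[\S1]{GM24} (see Section~\ref{sec:cons}).

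Several ingredients are borrowed. Lifting small division points through the exponential goes back to Anderson. Applying the exponential to the Tate algebra comes from \cite{AP,Ma,GM21}. The elements of $I^{-1}$ are Cauchy kernels, and such kernels are used in rank one in \cite{GP,HYY}. The short argument for (a) is that of \cite[Proposition 5.4]{GM24}.

\section{The proof}

\subsection*{A coordinate}
Fix $t\in A$ with $\dd t\ne0$, and put $\theta=\ell(t)$ and $\pi=t-\theta$. Since $|\theta|>1$, the function $\pi$ is a unit of $\T$. It is a uniformizer at $\fj$, because its class in $\fj/\fj^2=\Omega\otimes_{A,\ell}\C$ is $\dd t\otimes1\neq0$.

Let $b_1,\dots,b_s$ be a basis of $A$ over $\F[t]$. The curve $\X$ is finite over the $t$-line, so it is exhausted by the affinoids $\{|t|\le r\}$ with $r\in|\C^\times|$, $r\ge1$. Their rings of functions are
\[
\T_r=\Big\{f=\sum_{k,n}c_{k,n}b_kt^n:\ |c_{k,n}|r^n\to0\Big\},\qquad \|f\|_r=\max_{k,n}|c_{k,n}|r^n,
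\]
and $\T_r\subset\T_1=\T$. Clearing denominators on each affinoid shows that restriction $\cJ\to\T$ is injective. The twist is a ring isomorphism $\T_r\to\T_{r^q}$ which carries $\fj_n$ to $\fj_{n+1}$. It therefore acts on $\cJ$, moving a pole at $\fj_n$ to a pole of the same order at $\fj_{n+1}$.

Extend $a\mapsto\partial_a$ to a $\C$-algebra homomorphism $f\mapsto\partial_f$ on $R$. The matrices $\partial_a-\ell(a)$ commute and are nilpotent, so they are strictly triangular in a common basis. Hence $\fj^d$ kills $V$. Put $\nu=\partial_\pi=\partial_t-\theta$.

\subsection*{The diagonal}
Let $B=A\otimes A$, let $\mu:B\to A$ be multiplication, and let $I=\ker\mu$. The ideal $I$ is generated by the elements $\Delta_a=a\otimes1-1\otimes a$. We write $x\mapsto\bar x$ for the map $I\to I/I^2=\Omega$, which sends $\Delta_a$ to $\dd a$.

The ring $B$ is a noetherian domain, since $C$ is geometrically integral. As $I/I^2$ is locally free of rank one over $B/I$, Nakayama's lemma shows that $I$ is locally principal, hence invertible. So there are finitely many $a_i\in A$ and $y_i\in I^{-1}=\{y\in\operatorname{Frac}B: yI\subset B\}$ with
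\begin{equation}\label{eq:one}
\sum_i\Delta_{a_i}\,y_i=1.
\end{equation}

Let $B$ act on $\T^d$ by $(a\otimes b)g=a\,\partial_bg$. Then $\Delta_t$ acts as $\pi-\nu$, which has the inverse
\begin{equation}\label{eq:inv}
\Delta_t^{-1}=\sum_{k=0}^{d-1}\frac{\nu^k}{\pi^{k+1}}.
\end{equation}
Thus $\T^d$ is a module over $B[\Delta_t^{-1}]$, a ring that contains $I^{-1}$. We regard $V\subset\T^d$ as the constant functions, and write $I^{-1}\Lambda$ for the set of finite sums of elements $y\lambda$ with $y\in I^{-1}$ and $\lambda\in\Lambda$.

By \eqref{eq:exp}, the series $\exp g=\sum e_ng^{(n)}$ converges for every $g\in\T^d$. It applies $\exp$ to each coefficient of $g$, and it commutes with multiplication by $A$.

\begin{lemma}[All special functions]\label{lem:all}
We have $\fsf(E)=\exp(I^{-1}\Lambda)$. Moreover,
\begin{equation}\label{eq:lin}
\exp(zg)=\mu(z)\exp g\qquad(z\in B,\ g\in I^{-1}\Lambda).
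\end{equation}
\end{lemma}

\begin{proof}
On a small ball around $0$ in $\C^d$, the map $\exp-\mathrm{id}$ is a contraction, so $\exp$ maps this ball isometrically onto itself. In particular, a sequence in $\Lambda$ that tends to $0$ is eventually $0$. So the kernel of $\exp$ on $\T^d$ is $A\otimes\Lambda=B\Lambda$. Since $(a-\varphi_a)\exp g=\exp(\Delta_ag)$ and $I$ is invertible,
\[
\exp g\in\fsf(E)\iff Ig\subset B\Lambda\iff g\in I^{-1}\Lambda .
\]
This also gives \eqref{eq:lin}, because $z-\mu(z)\otimes1\in I$.

It remains to show that every special function $\omega=\sum c_{k,n}b_kt^n$ is an exponential. For large $n$ the coefficient $c_{k,n}$ lies in the small ball, so $c_{k,n}=\exp v_{k,n}$ with $v_{k,n}\to0$. The equation $t\omega=\varphi_t\omega$ gives $c_{k,n}=\varphi_t(c_{k,n+1})$, and $\exp V$ is stable under $\varphi_t$. So the finitely many remaining coefficients also have the form $\exp v_{k,n}$. Hence $\omega=\exp\big(\sum v_{k,n}b_kt^n\big)$.
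\end{proof}

\begin{lemma}[Poles]\label{lem:poles}
Let $y\in I^{-1}$, and let $v\in V$ be killed by $\fj^m$; one may always take $m=d$. Then $yv$ is a vector of rational functions, and $\exp(yv)$ extends to an element of $\cJ^d$ with poles bounded by $m\cdot J$. The difference $\exp(yv)-yv$ is holomorphic at $\fj$.
\end{lemma}

\begin{proof}
Put $g=yv$. For $a\in A$ we have $(a-\partial_a)g=(\Delta_ay)v\in R^d$, because $\Delta_ay\in B$. By $\C$-linearity,
\begin{equation}\label{eq:cong}
fg\equiv\partial_fg\pmod{R^d}\qquad(f\in R).
\end{equation}
If $f\in\fj^m$, then $\partial_fg=y\,\partial_fv=0$. So $\fj^mg\subset R^d$. This says that $g$ is rational, with at most a pole of order $m$ at $\fj$ and no other pole on $\X$. The same then holds for $g^{(n)}$, with $\fj_n$ in place of $\fj$.

Write $g=h/\pi^m$, where $h\in R^d$ involves only the monomials $b_kt^i$ with $i\le D$. Fix $r$. As soon as $|\theta|^{q^n}>r$, the function $(t-\theta^{q^n})^{-1}$ is a power series in $t$ of norm at most $1$ in $\T_r$, and so
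\[
\|e_ng^{(n)}\|_r\le |e_n|\,\|h^{(n)}\|_r\le r^D|e_n|\,\|h\|_1^{q^n}.
\]
This tends to $0$ by \eqref{eq:exp}. Thus on each affinoid $\{|t|\le r\}$, a tail of $\sum e_ng^{(n)}$ converges to a holomorphic function. The sum therefore lies in $\cJ^d$, and its principal part at $\fj_n$ is that of $e_ng^{(n)}$. Finally, $e_0=1$.
\end{proof}

\begin{lemma}[Cauchy's formula]\label{lem:cauchy}
For $x\in I$, $y\in I^{-1}$ and $v\in V$,
\[
\res\big(\bar x\otimes\exp(yv)\big)=\partial_{\mu(xy)}v .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poles} we may replace $\exp(yv)$ by $yv$. Both sides are $A$-linear functions of $\bar x\in\Omega$ with values in $V$: the left side by \eqref{eq:cong}, and the right side because $I^2y\subset I$. Now $\Omega$ has rank one, and $\partial_a$ is invertible for $a\ne0$. So it suffices to treat $x=\Delta_t$. With $z=\Delta_ty\in B$, the claim becomes
\[
\res(\dd t\otimes\Delta_t^{-1}zv)=\partial_{\mu(z)}v .
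\]
We prove this for every $z\in B$. By additivity we may take $z=a\otimes b$. Expand $a\equiv\sum_{k<d}\alpha_k\pi^k \pmod{\fj^d}$ with $\alpha_k\in\C$. Since $\fj^d$ kills $V$, we have $\partial_a=\sum_{k<d}\alpha_k\nu^k$. By \eqref{eq:inv}, the left side is
\[
\sum_{k<d}\operatorname{Res}_{\fj}\Big(\frac{a\,\dd\pi}{\pi^{k+1}}\Big)\,\nu^k\partial_bv=\sum_{k<d}\alpha_k\nu^k\partial_bv=\partial_{ab}v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Theorem]
(a) If $F\in\cJ^d$ and $i\ge1$, then $F^{(i)}$ is holomorphic at $\fj$. So for any matrix $M=\sum M_i\tau^i$,
\[
\res(\eta\otimes MF)=M_0\res(\eta\otimes F).
\]
When $M$ is a change of coordinates, this is the assertion. (Taking $M=\varphi_a$ shows also that $\res$ is $A$-linear for the action $\varphi$.)

(b) By Lemma~\ref{lem:all}, a special function is a finite sum of functions $\exp(y\lambda)$. Lemma~\ref{lem:poles} extends these, with poles bounded by $d\cdot J$. Since $\cJ\to\T$ is injective, the extension is unique and the equations $\varphi_a\omega=a\omega$ persist.

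(c) With $a_i$ and $y_i$ as in \eqref{eq:one}, define
\begin{equation}\label{eq:S}
S:\Lambda\to\Omega\otimes_A\fsf(E),\qquad S(\lambda)=\sum_i\dd a_i\otimes\exp(y_i\lambda).
\end{equation}
This map is $A$-linear by \eqref{eq:lin}. Lemma~\ref{lem:cauchy} and \eqref{eq:one} give $\res S(\lambda)=\lambda$, so we need only show that $S$ is onto.

By Lemma~\ref{lem:all}, the target is generated by the elements $\bar x\otimes\exp(y\lambda)$ with $x\in I$, $y\in I^{-1}$ and $\lambda\in\Lambda$. Multiplying \eqref{eq:one} by $x$ gives $\bar x=\sum_i\mu(xy_i)\,\dd a_i$. Applying \eqref{eq:lin} first with $z=xy_i$ and then with $z=xy$, we find
\[
\bar x\otimes\exp(y\lambda)=\sum_i\dd a_i\otimes\exp(x\,y_i\,y\,\lambda)=\mu(xy)\,S(\lambda).
\]
So $S$ is an isomorphism, and $\res$ is its inverse.
\end{proof}

For $A=\F[t]$, the identity \eqref{eq:one} is $\Delta_t\Delta_t^{-1}=1$. Then \eqref{eq:S} reads $S(\lambda)=\dd t\otimes\exp\big((t-\partial_t)^{-1}\lambda\big)$, which is Anderson's generating function up to sign.

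\section{Two consequences}\label{sec:cons}

\subsection*{The filtration by pole order}
Let $\fsf_m\subset\fsf(E)$ be the submodule of functions whose poles are bounded by $m\cdot J$. Gazda and Maurischat ask which filtration of $\Lambda$ corresponds to $(\fsf_m)_m$ \cite[\S1]{GM24}. I know of no earlier answer.

\begin{corollary}
For every $m\ge0$, the residue induces an isomorphism
\[
\Omega\otimes_A\fsf_m\ \xrightarrow{\ \sim\ }\ \{\lambda\in\Lambda:\ \fj^m\text{ kills }\lambda\}=\Lambda\cap\ker(\partial_t-\theta)^m .
\]
In particular, no nonzero special function is holomorphic on all of $\X$.
\end{corollary}

\begin{proof}
The two descriptions of the target agree because $\pi$ generates $\fj$ modulo $\fj^d$. Since $\Omega$ is flat, $\Omega\otimes_A\fsf_m$ is a submodule of $\Omega\otimes_A\fsf(E)$, and we need only find its image.

If $\fj^m$ kills $\lambda$, then $S(\lambda)\in\Omega\otimes_A\fsf_m$ by Lemma~\ref{lem:poles}. Conversely, let $\omega=\exp g\in\fsf_m$ with $g\in I^{-1}\Lambda$. By Lemma~\ref{lem:poles}, $g$ has the same principal part as $\omega$ at $\fj$, so its pole there has order at most $m$. The congruence \eqref{eq:cong} holds for $g$ by additivity. For $f\in\fj^m$ and $\eta\in\Omega$, it gives
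\[
\partial_f\res(\eta\otimes\omega)=\res(\eta\otimes\partial_fg)=\res(\eta\otimes fg)=0 .
\]
The last assertion is the case $m=0$, as $\Omega$ is invertible.
\end{proof}

\subsection*{Comparison with $\delta_u$}
Gazda and Maurischat also show that the residue inverts $\delta_u$, in the sense that
\begin{equation}\label{eq:delta}
\res\big(\eta\otimes\delta_u(c\otimes\lambda)\big)=\partial_{c\eta/\dd u}\,\lambda\qquad(\eta\in\Omega,\ c\in\mathfrak d_{A/\F[u]},\ \lambda\in\Lambda)
\end{equation}
\cite[Theorem 5.8]{GM24}. This is Lemma~\ref{lem:cauchy} in other notation. In the definition of $\delta_u$, the different is identified through $\mu$ with the annihilator of $I$ in $A\otimes_{\F[u]}A=B/\Delta_uB$ (see \cite[\S3]{GM21} or \cite[\S2.2]{Ga}). This annihilator is $\Delta_uI^{-1}/\Delta_uB$. If $c=\mu(z)$ with $z=\Delta_uy$ and $y\in I^{-1}$, then by definition, with the sign of \cite{GM24},
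\[
\delta_u(c\otimes\lambda)=\exp(\Delta_u^{-1}z\lambda)=\exp(y\lambda).
\]
Write $\eta=\bar x$. Reducing $(\Delta_uy)x=(xy)\Delta_u$ modulo $I^2$ gives $c\eta=\mu(xy)\,\dd u$, and Lemma~\ref{lem:cauchy} yields \eqref{eq:delta}.

\end{document}
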